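\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Blow-up rates and singular measures for the modified Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how classical solutions of the modified Camassa-Holm (mCH) equation can blow up. At a finite maximal time $T$, either $(T-t)\|m(\cdot,t)\|_{L^\infty}$ has a finite positive limit, or $\|m(\cdot,t)\|_{L^\infty}\geq c(T-t)^{-2}$. For data of class $C^k$, $0\leq k\leq\infty$, we give necessary and sufficient conditions for a set, a measure and a rate to be the blow-up set, the singular part of $m(\cdot,T)$ and the blow-up rate of one solution. For $C^1$ data, the only restriction on the rate is that $1/\|m(\cdot,t)\|_{L^\infty}$ be Lipschitz and semiconcave. For smooth data, the power rates are exactly those with a positive integer exponent, and blow-up can also be arbitrarily fast. Peakons with any prescribed positions and weights, as well as singular continuous measures, are formed from smooth compactly supported data.
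\end{abstract}

\section{Introduction}
The subject of this paper is the modified Camassa-Holm (mCH) equation on the line,
\begin{equation}\label{mCH}
m_t+[(u^2-u_x^2)m]_x=0,\qquad m=u-u_{xx},\qquad m(\cdot,0)=m_0.
\end{equation}
This integrable equation goes back to \cite{Fokas,Fuchssteiner,OR,Qiao}. With $G(x)=\frac12e^{-|x|}$ one has $u=G*m$, so a Dirac mass $p\delta_{x_0}$ in $m$ corresponds to a peakon $pG(x-x_0)$ in $u$.

Gao and Liu \cite{GL} studied \eqref{mCH} through its Lagrange dynamics
\[
\dot X=(u^2-u_x^2)(X,t),\qquad X(\xi,0)=\xi,\qquad m(X(\xi,t),t)X_\xi(\xi,t)=m_0(\xi).
\]
For $m_0\in C_c^k$, $k\geq1$, their main theorem \cite[Theorem 1.1]{GL} provides a classical solution on a maximal interval $[0,T_{max})$. If $T_{max}<\infty$, then $X_\xi$ acquires a zero, $\int_0^{T_{max}}\|m\|_{L^\infty}dt=\infty$, and $m(\cdot,t)$ converges to a Radon measure. When there are only finitely many blow-up points, this measure is an integrable function plus a finite, possibly empty, sum of Dirac masses \cite[Theorem 1.3]{GL}. These results leave open how fast a solution can blow up, on which sets, and with which singular measures. In particular, they do not exhibit a datum for which a peakon is actually formed. We answer the three questions together.

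For $0\leq k\leq\infty$, we take data in
\[
\D^k:=C_0(\R)\cap L^2(\R)\cap C^k(\R),
\]
where $C_0$ denotes the continuous functions vanishing at infinity. No bound on the derivatives is required. By a classical solution we mean a distributional solution $m\in C([0,T);C_0(\R))$. It is unique and of class $C^k$ (see Section \ref{sec2}). This setting contains that of \cite{GL}, and also the Sobolev setting $u_0\in H^s$, $s>5/2$, of \cite{GLOQ}.

Suppose that $T:=T_{max}<\infty$. The \emph{blow-up set} $K$ consists of the points $x$ such that $|m(x_j,t_j)|\to\infty$ for some sequence $(x_j,t_j)\to(x,T)$. Our first theorem describes an arbitrary blow-up.

\begin{theorem}\label{thm1}
Let $m_0\in\D^k$ and $T=T_{max}<\infty$.

$\mathrm{(i)}$ The set $K$ is nonempty, compact and of Lebesgue measure zero. As $t\to T$, $m(\cdot,t)$ converges, against test functions in $C_c(\R)$, to
\[
m(\cdot,T)=m_1\,dx+\nu.
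\]
Here $\nu$ is a finite signed measure on $K$, $m_1\in C^k(\R\setminus K)\cap L^1_{loc}(\R)$, and $|m_1(x)|\to\infty$ as $x$ approaches $K$.

$\mathrm{(ii)}$ Let $u(\cdot,T)=G*m(\cdot,T)$ and $\sigma:=\min_{x\in K}|u_x(x-,T)|$. If $\sigma>0$ (type I), then
\begin{equation}\label{typeI}
\lim_{t\to T}(T-t)\|m(\cdot,t)\|_{L^\infty}=\frac1{2\sigma},\qquad
\lim_{t\to T}(T-t)\inf_x(mu_x)(x,t)=-\frac12.
\end{equation}
If $\sigma=0$ (type II), then
\begin{equation}\label{typeII}
\liminf_{t\to T}(T-t)^2\|m(\cdot,t)\|_{L^\infty}>0,\qquad
\limsup_{t\to T}(T-t)\inf_x(mu_x)(x,t)\leq-1.
\end{equation}

$\mathrm{(iii)}$ If $\nu(\{x\})=p\neq0$, then $p\,u_x(x\pm,T)\leq0$. Both inequalities are strict when $k\geq2$.
\end{theorem}

By (iii), a peakon formed from $C^2$ data sits on a slope of $u(\cdot,T)$ and is never a local extremum.

We record the speed of blow-up by
\[
r(\tau):=\frac1{\|m(\cdot,T-\tau)\|_{L^\infty}},\qquad r(0):=0,
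\]
and we say that $m_0$ \emph{produces} the triple $(K,\nu,r)$. A \emph{rate function} is a continuous function on some interval $[0,\tau_0]$ which vanishes at $0$ and is positive elsewhere. Rate functions that agree near $0$ are identified. A function $r$ is \emph{semiconcave} if $r(\tau)-C\tau^2$ is concave for some constant $C$.

\begin{definition}
A pair $(K,\nu)$ is \emph{$k$-admissible} if the following conditions hold.

$\mathrm{(A)}$ $K$ is a nonempty compact set of Lebesgue measure zero, and the lengths $\ell_j$ of the bounded components of $\R\setminus K$ satisfy $\sum_j\ell_j^{1/(q+1)}<\infty$ for every integer $0\leq q\leq k$.

$\mathrm{(B)}$ $\nu$ is a finite signed measure, possibly zero, whose positive and negative parts $\nu^\pm$ have disjoint supports contained in $K$.

We write $\iota(K,\nu)$ for the number of isolated points of $K$ that are not atoms of $\nu$.
\end{definition}

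The main result is the following classification.

\begin{theorem}\label{thm2}
$\mathrm{(i)}$ Let $k\in\{0,1\}$. A triple $(K,\nu,r)$ is produced by some $m_0\in\D^k$ if and only if $(K,\nu)$ is $k$-admissible and $r$ is a Lipschitz and semiconcave rate function.

$\mathrm{(ii)}$ Let $2\leq k\leq\infty$ and $c>0$. A pair $(K,\nu)$ is produced by some $m_0\in\D^k$ with $\lim_{\tau\to0}r(\tau)/\tau=c$ if and only if it is $k$-admissible.

$\mathrm{(iii)}$ Let $2\leq k\leq\infty$. A triple $(K,\nu,r)$ with $\lim_{\tau\to0}r(\tau)/\tau=0$ is produced by some $m_0\in\D^k$ if and only if $(K,\nu)$ is $k$-admissible and
\[
r=\min\{r_1,\dots,r_N\}
\]
for some integer $1\leq N\leq\iota(K,\nu)$ and some rate functions $r_i\in C^k[0,\tau_0]$ with $r_i'(0)=0$.

In each case $m_0$ can be chosen in $C_c^k(\R)$.
\end{theorem}

By Theorem \ref{thm1}, these cases cover every blow-up. In (i) and (iii), the norm $\|m(\cdot,t)\|_{L^\infty}$ is prescribed exactly for $t$ near $T$. In (ii), only its leading term is prescribed. We do not prescribe the density $m_1$. Here are two consequences.

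\begin{corollary}\label{cor1}
For any $x_1<\dots<x_N$ and any nonzero $p_1,\dots,p_N$, there is $m_0\in C_c^\infty(\R)$ with $K=\{x_1,\dots,x_N\}$ and
\[
m(\cdot,T_{max})=m_1\,dx+\sum_{i=1}^Np_i\delta_{x_i}.
\]
If all $p_i>0$, one can take $m_0\geq0$. There are also nonnegative data in $C_c^\infty(\R)$ that form infinitely many peakons at $T_{max}$, and others for which $\nu$ is nonzero and has no atoms.
\end{corollary}

Thus every configuration of peakons allowed by \cite[Theorem 1.3]{GL} occurs, and the conclusion of that theorem fails without its finiteness assumption. Below, $f\asymp g$ means that $f/g$ stays between two positive constants.

\begin{corollary}\label{cor2}
There is $m_0\in\D^k$ with $\|m(\cdot,t)\|_{L^\infty}\asymp(T_{max}-t)^{-\gamma}$ if and only if $\gamma$ is a positive integer or $\gamma>\max\{k,2\}$. For every continuous $\varphi:(0,1]\to(0,\infty)$, there is $m_0\in\D^\infty$ with $\|m(\cdot,t)\|_{L^\infty}\geq\varphi(T_{max}-t)$ for $t$ near $T_{max}$. All these data can be chosen nonnegative and compactly supported.
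\end{corollary}

Our last theorem extends the criterion $\int_0^{T_{max}}\|m\|_{L^\infty}dt=\infty$ to the optimal range of Lebesgue exponents.

\begin{theorem}\label{thm3}
Let $1\leq p,q\leq\infty$. If $m_0\in\D^2$ and $T_{max}<\infty$, then
\[
m\notin L^q(0,T_{max};L^p(\R))\qquad\text{whenever}\qquad\frac1q+\frac3{2p}\leq1.
\]
There is $m_0\in C_c^\infty(\R)$ with $T_{max}<\infty$ whose solution belongs to this space for all other pairs $(p,q)$.
\end{theorem}

Let us compare these results with earlier work on the mCH equation and on the Camassa-Holm (CH) equation.

$\bullet$ \emph{Blow-up rates.} Breaking waves of the CH equation obey the single law $(T-t)\inf_xu_x\to-2$ \cite{CE}. For the mCH equation, sufficient conditions for blow-up are given in \cite{CLQZ,GL,GLOQ,LOQZ}, and blow-up has recently been used to prove norm inflation \cite{Geba,LWYZ}. The rate estimates that we know of, in \cite{GLOQ} and \cite[Section 4]{GL}, are one-sided bounds of order $(T-t)^{-1}$ for special data. Formula \eqref{typeI} is the analogue of the CH law, and Corollary \ref{cor2} shows that it is not universal.

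$\bullet$ \emph{Profiles at the blow-up time.} For the CH equation, an open set of smooth data leads to $C^{3/5}$ cusps \cite{KKY}. For the mCH equation on a constant background, Matsuno \cite{Matsuno} found a limiting soliton with a crest of order $|x|^{4/3}$. Power singularities of explicit solutions with sources are analyzed in \cite{BLZ}. A type II blow-up from $C^2$ data has the same crest as Matsuno's soliton (Remark \ref{crest}).

$\bullet$ \emph{Methods.} We start from the identity $\partial_tX_\xi=2m_0u_x(X,t)$, which is used in \cite{GL} and underlies the reciprocal transformation of \cite{Matsuno}. Condition (A) is the condition of Bates and Norton \cite{BN} for critical values of $C^{k+1}$ functions; see also \cite{Kaufman}. We prove the version that we need. Constructing solutions backward from the blow-up time is a familiar idea; see, for example, \cite{Merle}. To prescribe the rate, we use the $c$-transform of optimal transport \cite{Villani}, with a cost that depends on the unknown solution.

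Section \ref{sec2} writes the Lagrange dynamics as an ODE that remains regular across $T_{max}$. Section \ref{sec3} contains the proof of Theorem \ref{thm1} and the necessity part of Theorem \ref{thm2}. Solutions with prescribed $(K,\nu)$ are built in Section \ref{sec4}, and their rates are prescribed in Section \ref{sec5}. Theorem \ref{thm3} is proved in Section \ref{sec6}.

\section{Lagrange dynamics across the blow-up time}\label{sec2}
In this section, the unknown is the Jacobian $\rho=X_\xi$. We allow it to vanish and to change sign.

\subsection{An ODE for the Jacobian}
A \emph{state} is a pair $(n,\rho)$ with $n\in C_0(\R)$ and $\rho\in1+C_0(\R)$. States are measured in the supremum norm. Set
\begin{equation}\label{ab}
a(\xi):=\int_\xi^\infty e^{-\int_\xi^\eta\rho}\,n(\eta)d\eta,\qquad
b(\xi):=\int_{-\infty}^\xi e^{-\int_\eta^\xi\rho}\,n(\eta)d\eta,\qquad v:=\frac{a-b}2.
\end{equation}
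The functions $a$ and $b$ are the only bounded solutions of
\begin{equation}\label{abxi}
a_\xi=\rho a-n,\qquad b_\xi=n-\rho b.
\end{equation}
In particular,
\begin{equation}\label{twist}
v_\xi=\tfrac12\rho(a+b)-n,\qquad(ab)_\xi=2nv.
\end{equation}
We let states evolve by
\begin{equation}\label{ODE}
n_t=0,\qquad\rho_t=2nv.
\end{equation}

\begin{lemma}\label{lemODE}
$\mathrm{(i)}$ Through every state there passes a unique maximal solution of \eqref{ODE}, defined on an open time interval. It is analytic in $t$ and depends smoothly on the initial state. The same holds for $a$ and $b$ as elements of $C_0(\R)$.

$\mathrm{(ii)}$ Let $I$ be a compact interval. If $n,\rho\in C^j(I)$ at one time, then $\rho$ is a smooth function of $t$ with values in $C^j(I)$, and $a,b$ are smooth functions of $t$ with values in $C^{j+1}(I)$.

$\mathrm{(iii)}$ We have
\begin{equation}\label{abt}
a_t=\tfrac12a^2b-\tfrac16a^3-\tfrac13P_+,\qquad b_t=-\tfrac12ab^2+\tfrac16b^3+\tfrac13P_-,
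\end{equation}
where
\[
P_+(\xi):=\int_\xi^\infty e^{-\int_\xi^\eta\rho}(a^3\rho)(\eta)d\eta,\qquad
P_-(\xi):=\int_{-\infty}^\xi e^{-\int_\eta^\xi\rho}(b^3\rho)(\eta)d\eta.
\]
Hence
\begin{equation}\label{S}
2v_t=S:=\tfrac12ab(a+b)-\tfrac16(a^3+b^3)-\tfrac13(P_++P_-).
\end{equation}
\end{lemma}

\begin{proof}
(i) Given $\rho$, there is $C$ such that $\int_\xi^\eta\rho\geq\frac12(\eta-\xi)-C$ for all $\xi\leq\eta$. Dominated convergence gives $a,b\in C_0$. Replace $\rho$ by $\rho+h$ in \eqref{ab} and expand in powers of $h$. The term of degree $j$ is bounded by
\[
e^C\|n\|_{L^\infty}\|h\|_{L^\infty}^j\int_0^\infty\frac{z^j}{j!}e^{-z/2}dz=2e^C\|n\|_{L^\infty}(2\|h\|_{L^\infty})^j.
\]
So $(n,\rho)\mapsto(a,b)$ is analytic, and ODE theory in Banach spaces applies.

(ii) Suppose that $\rho$ is a smooth curve in $C^i(I)$ for some $i\leq j$. By (i), this holds for $i=0$. Then \eqref{abxi} shows that $a$ and $b$ are smooth curves in $C^{i+1}(I)$. If $i<j$, the formula $\rho(t)=\rho(t_0)+2n\int_{t_0}^tv$ gives the same for $\rho$. The claim follows by induction.

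(iii) By \eqref{abxi} and \eqref{ODE}, $a_t$ is the unique bounded solution of $f_\xi=\rho f+na(a-b)$. Let $f$ be the right side of the first formula in \eqref{abt}. Since $(P_+)_\xi=\rho(P_+-a^3)$, we have
\[
f_\xi=(ab-\tfrac12a^2)(\rho a-n)+\tfrac12a^2(n-\rho b)-\tfrac13\rho(P_+-a^3)=\rho f+na(a-b).
\]
In the same way, both sides of the second formula are bounded solutions of $f_\xi=-\rho f-nb(a-b)$.
\end{proof}

The Eulerian form of \eqref{abt} can be found in \cite[Lemma 2.3]{LWYZ}.

\subsection{Classical solutions and their extension}
Consider a state with $\rho\geq0$, and let $X$ be a primitive of $\rho$. Let $u=G*X_\#(n\,d\xi)$, where $X_\#$ denotes the push-forward. Thus $u(x)=\int G(x-X(\eta))n(\eta)d\eta$. Splitting this integral at the labels mapped to $x$ gives
\begin{equation}\label{euler}
u\circ X=\frac{a+b}2,\qquad u_x(x-)=v(\min X^{-1}(x)),\qquad u_x(x+)=v(\max X^{-1}(x)).
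\end{equation}
Along any solution of \eqref{ODE}, the second identity in \eqref{twist} allows us to choose the primitives so that
\begin{equation}\label{X}
X_\xi=\rho,\qquad X_t=ab.
\end{equation}

\begin{lemma}\label{lemclassical}
If a solution of \eqref{ODE} has $\rho>0$ on a time interval, then $m:=(n/\rho)\circ X^{-1}$ is a classical solution of the mCH equation on that interval. It is of class $C^k$ if $n$ and $\rho$ are of class $C^k$ at one time. Conversely, every classical solution of \eqref{mCH} arises in this way from the initial state $(m_0,1)$, with $X(\xi,0)=\xi$.
\end{lemma}

\begin{proof}
On compact time intervals $\rho$ has a positive lower bound, so $m$ is continuous with values in $C_0$. Let $U:=u^2-u_x^2$. By \eqref{euler} and \eqref{X}, $X_t=U\circ X$. Differentiating the identity $\int\phi m\,dx=\int\phi(X)n\,d\xi$ in time, for a test function $\phi$, yields \eqref{mCH}. The regularity follows from Lemma \ref{lemODE}(ii).

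Conversely, let $m$ be a classical solution. Then $U$ and $U_x=2mu_x$ are continuous in time with values in $C_0$, so $U$ has a $C^1$ flow $X$ with $X_\xi>0$ and $X_\xi\in1+C_0$. Uniqueness for the linear continuity equation gives $m(X,t)X_\xi=m_0$. Therefore $\partial_tX_\xi=2m_0u_x(X,t)$, which is \eqref{ODE} by \eqref{euler}.
\end{proof}

Hence \eqref{mCH} has a unique maximal classical solution. It lasts as long as the solution of \eqref{ODE} exists and has $\rho>0$.

\begin{proposition}\label{propext}
Let $m_0\in\D^0$ and $T=T_{max}<\infty$. Then the solution of \eqref{ODE} starting from $(m_0,1)$ exists beyond $T$, and $\rho(\cdot,T)$ has a zero.
\end{proposition}

\begin{proof}
The quantity $\|m\|_{L^2}^2=\int m_0^2/\rho\,d\xi$ is finite and continuous on $[0,T)$, so $m\in C([0,T);L^2)$. By \eqref{mCH}, $u\in C^1([0,T);H^1)$ and
\[
\frac d{dt}\|u\|_{H^1}^2=2\int Umu_x\,dx=\int UU_x\,dx=0.
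\]
Let $E:=\|u\|_{H^1}^2$. Then $|u|\leq\sqrt E$ and $\int a^2\rho\,d\xi=\int(u+u_x)^2dx=E$, so $|P_+|\leq E\|a\|_{L^\infty}$. Substituting $b=2u\circ X-a$ in \eqref{abt} gives
\[
a_t=(u\circ X)a^2-\tfrac23a^3-\tfrac13P_+.
\]
Since $\sqrt Ez^2-\frac23z^3\leq\frac13E^{3/2}$ for $z\geq0$, we obtain
\[
\|a(\cdot,t)\|_{L^\infty}\leq\|a(\cdot,0)\|_{L^\infty}+\frac13\int_0^t\big(E^{3/2}+E\|a(\cdot,t')\|_{L^\infty}\big)dt'.
\]
By Gronwall's inequality, $a$ and $b$ are bounded on $\R\times[0,T)$. So $\rho(\cdot,t)$ converges uniformly as $t\to T$, and Lemma \ref{lemODE} continues the solution. If $\rho(\cdot,T)$ had no zero, it would have a positive lower bound, and Lemma \ref{lemclassical} would continue $m$ beyond $T$.
\end{proof}

\section{Blow-up rates and solutions at the blow-up time}\label{sec3}
Throughout this section, $(n,\rho)$ is a solution of \eqref{ODE}, of class $C^k$ in $\xi$, on an open time interval containing $[0,T]$. We assume that
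\[
\rho>0\ \text{ for }0\leq t<T,\qquad F:=\{\xi:\rho(\xi,T)=0\}\neq\emptyset,
\]
and we let $m$ be the associated classical solution. By Proposition \ref{propext}, this covers every blow-up from data in $\D^k$. We do not assume $\rho(\cdot,0)=1$, so the results also apply to the solutions constructed later.

The set $F$ is compact. Since $\rho$ is constant in time wherever $n=0$, we have $n\neq0$ on $F$. Since $\rho_t(\cdot,T)\leq0$ on $F$, we also have
\begin{equation}\label{sign}
n\,v(\cdot,T)\leq0\quad\text{on }F.
\end{equation}

\subsection{The limit measure}
Write $X_T:=X(\cdot,T)$.

\begin{proposition}\label{propmeasure}
The conclusions of Theorem \ref{thm1}(i) hold with
\[
K=X_T(F),\qquad\nu=(X_T)_\#(n1_Fd\xi).
\]
The pair $(K,\nu)$ is $k$-admissible.
\end{proposition}

\begin{proof}
\emph{Step 1.} We identify $K$ and $\nu$.

We have $m\circ X=n/\rho$, and $n\neq0$ on $F$. Outside any neighborhood of $F$, $\rho$ has a positive lower bound for $0\leq t\leq T$. Hence $K=X_T(F)$, and $|K|\leq\int_F\rho(\xi,T)d\xi=0$. Since $X(\cdot,t)\to X_T$ uniformly, $m(\cdot,t)$ converges to $(X_T)_\#(n\,d\xi)$.

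If $X_T(\xi)=X_T(\eta)$ with $\xi<\eta$, then $[\xi,\eta]\subset F$, and $n$ has a constant sign on this interval. It follows that $X_T^{-1}(K)=F$, and that $X_T$ is a $C^{k+1}$ diffeomorphism from $\R\setminus F$ onto $\R\setminus K$. This gives the decomposition of the limit, with $m_1=(n/\rho(\cdot,T))\circ X_T^{-1}$, and the stated properties of $m_1$. It also follows that the compact sets $X_T(F\cap\{n>0\})$ and $X_T(F\cap\{n<0\})$ are disjoint. This proves (B).

\emph{Step 2.} We prove the gap condition in (A).

The case $q=0$ is trivial. Let $1\leq q\leq k$. Take finitely many bounded components of $\R\setminus K$, and let $\xi_0<\dots<\xi_M$ be the endpoints of their preimages. These labels belong to $F$. For $i\leq M-q$, Rolle's theorem gives
\[
\rho(\xi,T)\leq C(\xi_{i+q}-\xi_i)^q\quad\text{for }\xi\in[\xi_i,\xi_{i+q}],
\]
where $C$ is the maximum of $|\partial_\xi^q\rho(\cdot,T)|$ on the convex hull of $F$. Integrating and summing, we obtain
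\[
\sum_{i=0}^{M-1}\big(X_T(\xi_{i+1})-X_T(\xi_i)\big)^{\frac1{q+1}}\leq qC^{\frac1{q+1}}\operatorname{diam}F+q(\operatorname{diam}K)^{\frac1{q+1}}.
\]
The right side does not depend on the chosen components.
\end{proof}

\subsection{The rate}
On $\{n\neq0\}$, set $s:=\operatorname{sgn}n$ and $R:=\rho/|n|$. Then
\begin{equation}\label{R}
R_t=2sv,\qquad R_{tt}=sS,\qquad r(\tau)=\min_\xi R(\xi,T-\tau),\qquad(mu_x)\circ X=\frac{R_t}{2R}.
\end{equation}

\begin{proposition}\label{proprate}
The function $r$ is Lipschitz and semiconcave on $[0,T]$, and the conclusions of Theorem \ref{thm1}(ii) hold.
\end{proposition}

\begin{proof}
The derivatives $R_t$ and $R_{tt}$ are bounded uniformly in $\xi$ and $t\in[0,T]$. So $r$ is a minimum of uniformly Lipschitz and uniformly semiconcave functions, and it inherits both properties. Moreover,
\begin{equation}\label{taylor}
R(\xi,T-\tau)=R(\xi,T)-2s(\xi)v(\xi,T)\tau+O(\tau^2)
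\end{equation}
uniformly in $\xi$.

Let $x\in K$. By \eqref{sign} and \eqref{twist}, $sv(\cdot,T)$ is nonpositive and decreasing on $X_T^{-1}(x)$. So \eqref{euler} gives
\[
\sigma=\min_F|v(\cdot,T)|=\min_F\big(-sv(\cdot,T)\big).
\]
At a label where this minimum is attained, \eqref{taylor} yields
\begin{equation}\label{upper}
r(\tau)\leq2\sigma\tau+C\tau^2.
\end{equation}
Given $\e>0$, choose a neighborhood $V$ of $F$ on which $n\neq0$ and $-sv(\cdot,T)\geq\sigma-\e$. On $V$, \eqref{taylor} gives $R(\xi,T-\tau)\geq2(\sigma-\e)\tau-C\tau^2$. Outside $V$, $R$ has a positive lower bound. Hence $r(\tau)/\tau\to2\sigma$. Together with \eqref{upper}, this proves the first statements in \eqref{typeI} and \eqref{typeII}.

Suppose $\sigma>0$ and take $\e=\sigma/2$. On $V$, for small $\tau$, we have
\[
\tau\,\frac{R_t}{2R}(\xi,T-\tau)\geq-\frac{|v(\xi,T)|+C\tau}{2|v(\xi,T)|-C\tau}=-\frac12+O(\tau).
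\]
For $\xi\in F$ the left side tends to $-\frac12$. Outside $V$, $(mu_x)\circ X$ is bounded. This completes the proof of \eqref{typeI}.

Suppose $\sigma=0$, and take $\xi\in F$ with $v(\xi,T)=0$. The analytic function $R(\xi,\cdot)$ has a zero of some finite order $j\geq2$ at $T$. Hence $(T-t)R_t/(2R)\to-j/2\leq-1$ at this label, which completes the proof of \eqref{typeII}.
\end{proof}

For $C^2$ data, type II blow-up has more structure.

\begin{proposition}\label{propII}
Let $k\geq2$. Then every point of $F_0:=\{\xi\in F:v(\xi,T)=0\}$ is isolated in $F$, and $N:=\#F_0$ is finite and at most $\iota(K,\nu)$. If $N\geq1$, then $r=\min\{r_1,\dots,r_N\}$ near $0$, where the $r_i$ are rate functions of class $C^k$ with $r_i'(0)=0$.
\end{proposition}

\begin{proof}
Let $\xi_i\in F_0$. At $(\xi_i,T)$ we have $R=R_\xi=R_t=0$. Since $R\geq0$ for $t\leq T$, the Hessian form of $R$ at this point is nonnegative on a half-plane, and therefore on the whole plane. By \eqref{twist},
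\[
R_{t\xi}(\xi_i,T)=-2|n(\xi_i)|\neq0.
\]
This forces $R_{\xi\xi}(\xi_i,T)>0$. So $\xi_i$ is isolated in $F$, and the compact set $F_0$ is finite. Moreover, $X_T^{-1}(X_T(\xi_i))=\{\xi_i\}$ and $F\setminus\{\xi_i\}$ is compact. Thus the points $X_T(\xi_i)$ are distinct, isolated in $K$, and not atoms of $\nu$.

Near $(\xi_i,T)$, the function $R$ is strictly convex in $\xi$. By the implicit function theorem, its minimizer over a small fixed interval around $\xi_i$ is a $C^{k-1}$ function $\zeta_i(t)$. Put $r_i(\tau):=R(\zeta_i(T-\tau),T-\tau)$. Then
\[
r_i'(\tau)=-R_t(\zeta_i(T-\tau),T-\tau)
\]
is of class $C^{k-1}$ and vanishes at $0$. Thus $r_i$ is a $C^k$ rate function and $r_i(\tau)=O(\tau^2)$. Near the compact set $F\setminus F_0$, \eqref{taylor} gives $R(\xi,T-\tau)\geq c\tau$ with $c>0$. Away from $F$, $R$ has a positive lower bound. Hence $r=\min_ir_i$ for small $\tau$.
\end{proof}

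\begin{proof}[Proof of Theorem \ref{thm1} and of necessity in Theorem \ref{thm2}]
Only Theorem \ref{thm1}(iii) is not contained in the three propositions above. If $\nu(\{x\})=p\neq0$, then $X_T^{-1}(x)$ is an interval of positive length in $F$, on which $n$ has the sign of $p$. The inequalities follow from \eqref{sign} and \eqref{euler}. If $k\geq2$, this interval does not meet $F_0$, so they are strict.
\end{proof}

\begin{remark}\label{crest}
In Proposition \ref{propII}, put $x_i=X_T(\xi_i)$. At $\xi_i$, the function $X_T-x_i$ vanishes exactly to third order and $v(\cdot,T)$ exactly to first order. Therefore $u(\cdot,T)$ has a local extremum at $x_i$, with $|u(x,T)-u(x_i,T)|\asymp|x-x_i|^{4/3}$.
\end{remark}

\section{Formation of peakons and singular measures}\label{sec4}
In this section and the next, we place the blow-up at $t=0$ and solve \eqref{ODE} backward in time.

A \emph{final state} for $(K,\nu)$ is a state with $n,\rho-1\in C_c^k(\R)$ and $\rho\geq0$, together with a primitive $X$ of $\rho$, such that $F:=\{\rho=0\}$ is nonempty and
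\[
X(F)=K,\qquad X_\#(n1_Fd\xi)=\nu.
\]
As in Proposition \ref{propmeasure}, we then have $X^{-1}(K)=F$.

\begin{lemma}\label{lemback}
Consider the solution of \eqref{ODE} that equals a final state for $(K,\nu)$ at $t=0$. If $\rho>0$ for $-\tau_1\leq t<0$, then the datum $m_0:=m(\cdot,-\tau_1)\in C_c^k(\R)$ has $T_{max}=\tau_1$ and produces $(K,\nu)$. Such a $\tau_1>0$ exists if $nv<0$ on $F$ at $t=0$. If $n\geq0$, then $m_0\geq0$.
\end{lemma}

\begin{proof}
The statements about $m_0$ follow from Lemma \ref{lemclassical} and Proposition \ref{propmeasure}. If $nv<0$ on $F$, then $\rho_t<0$ near $F\times\{0\}$. So $\rho>0$ near $F$ for small $t<0$. Away from $F$ the same holds by continuity.
\end{proof}

We first construct the Jacobian of a final state.

\begin{lemma}\label{lemrho}
Let $(K,\nu)$ be $k$-admissible. There are $\rho\geq0$ with $\rho-1\in C_c^k(\R)$ and a primitive $X$ of $\rho$ such that $F=\{\rho=0\}$ satisfies $X(F)=K$ and $X_\#(1_Fd\xi)=|\nu|$.
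\end{lemma}

\begin{proof}
Let $[x_-,x_+]$ be the convex hull of $K$. Let $O_j$ be the bounded components of $\R\setminus K$, ordered so that their lengths $\ell_j$ are nonincreasing. Choose $d_j>0$ such that
\begin{equation}\label{dj}
\sum_jd_j<\infty,\qquad\ell_j/d_j^{q+1}\to0\quad\text{for every integer }0\leq q\leq k.
\end{equation}
If there are finitely many $O_j$, any choice will do. Otherwise, for finite $k$, take $d_j=\omega_j\ell_j^{1/(k+1)}$ with $\omega_j\to\infty$ slowly enough. For $k=\infty$, (A) and monotonicity give $\ell_j=O(j^{-q})$ for every $q$, and we take $d_j=j^{-2}$.

Consider the finite measure
\[
\lambda:=|\nu|+\sum_j\frac{d_j}{\ell_j}1_{O_j}dx,\qquad D:=\lambda(\R).
\]
Since $K$ has no interior, $\lambda$ gives positive mass to every subinterval of $[x_-,x_+]$ of positive length. Hence the generalized inverse $Y:[0,D]\to[x_-,x_+]$ of its distribution function is continuous, nondecreasing and onto, and $Y_\#d\xi=\lambda$. (If $D=0$, then $K$ is a point and $Y(0):=x_-$.) Each $J_j:=Y^{-1}(O_j)$ is an open interval of length $d_j$.

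Fix $\psi\in C^\infty(\R)$ which is positive on $(0,1)$, vanishes elsewhere, and has integral $1$. Fix also a smooth function $\rho_\infty$ which vanishes on $[0,D]$, is positive elsewhere, and equals $1$ outside a compact set. Define
\[
\rho(\xi):=\rho_\infty(\xi)+\sum_j\frac{\ell_j}{d_j}\psi\Big(\frac{\xi-\inf J_j}{d_j}\Big),\qquad X(\xi):=x_-+\int_0^\xi\rho.
\]
The $J_j$ are disjoint, so by \eqref{dj} the series converges in $C^q$ for every integer $q\leq k$. The zero set of $\rho$ is $F=Y^{-1}(K)$. Because $|K|=0$, for $\xi\in F$ we have
\[
X(\xi)=x_-+\sum_{J_j\subset[0,\xi]}\ell_j=Y(\xi).
\]
Therefore $X(F)=K$ and $X_\#(1_Fd\xi)=\lambda|_K=|\nu|$.
\end{proof}

Next we choose $n$. Its values away from $F$ are free, and we use them to control the slope $v$ and the quantity $S$ of \eqref{S}.

\begin{lemma}\label{lemn}
Let $(K,\nu)$ be $k$-admissible, $c\geq0$ and $\Lambda>0$. Let $x_1,\dots,x_N$ be distinct points of $K\setminus\supp\nu^-$, each isolated from the left in $K$. There is a final state for $(K,\nu)$, with $|n|=1$ near $F$, such that the labels $\xi_i:=\min X^{-1}(x_i)$ satisfy
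\begin{equation}\label{marked}
n(\xi_i)=1,\quad-2v(\xi_i)=c,\quad S(\xi_i)>\Lambda+1,\qquad-2nv>c\ \text{ on }F\setminus\{\xi_1,\dots,\xi_N\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\rho$ and $X$ from Lemma \ref{lemrho}.

\emph{Step 1.} We fix the signs.

The compact sets $\supp\nu^+\cup\{x_1,\dots,x_N\}$ and $\supp\nu^-$ are disjoint, and $\R\setminus K$ is dense. By cutting at finitely many points outside $K$, we split $K$ into disjoint compact sets $K_+$ and $K_-$ containing these two sets respectively. Choose $n\in C_c^\infty(\R)$ equal to $\pm1$ near $X^{-1}(K_\pm)$. This gives a final state for $(K,\nu)$.

Let $\phi\in C_c^\infty(\R)$ satisfy $\phi''=\phi$ near $K$. The replacement
\begin{equation}\label{replace}
n\longmapsto n+\rho\,(\phi-\phi'')\circ X
\end{equation}
does not change $n$ near $F$, and gives another final state for $(K,\nu)$. By \eqref{abxi}, it adds $(\phi+\phi')\circ X$ to $a$, $(\phi-\phi')\circ X$ to $b$, and $\phi'\circ X$ to $v$.

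\emph{Step 2.} We adjust $v$.

Choose $\gamma_i$ with $-2(v(\xi_i)+\gamma_ie^{x_i})=c$. By \eqref{twist}, the $C^1$ function $v+\gamma_ie^X$ has derivative $-1$ on $X^{-1}(x_i)$. So it is strictly decreasing on $X^{-1}([x_i,y_i])$ if $y_i>x_i$ is close to $x_i$. Choose such points $y_i\notin K$ so that the sets $K_i:=K\cap[x_i,y_i]$ are disjoint subsets of $K_+$. Each $K_i$ is open and closed in $K$. Apply \eqref{replace} with
\[
\phi=\gamma_ie^x\ \text{ near }K_i,\qquad\phi=-Me^x\ \text{ near }K_+\setminus\bigcup_iK_i,\qquad\phi=Me^x\ \text{ near }K_-.
\]
For large $M$, the conditions on $v$ in \eqref{marked} hold.

\emph{Step 3.} We adjust $S$.

Take $\psi$ as in Lemma \ref{lemrho} and $z<\min K-2$. Let $f\in C_c^\infty(\R)$ have derivative $\psi(x-z-1)-\psi(x-z)$, and put $\phi_0:=e^xf$. Then $\phi_0$ is supported to the left of $K$, and
\[
\int e^x(\phi_0-\phi_0')^3dx=-\int e^{4x}(f')^3dx<0.
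\]
Apply \eqref{replace} with $\phi=M'\phi_0$. The values of $a$, $b$ and $P_+$ on $F$ do not change, while $P_-(\xi_i)$ is a cubic polynomial in $M'$ with negative leading coefficient. By \eqref{S}, $S(\xi_i)>\Lambda+1$ for large $M'$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm2}(ii)]
The equation is invariant under $m\mapsto-m$. So by (B), we may assume that $x_1:=\min K$ is not in $\supp\nu^-$. Apply Lemma \ref{lemn} with $N=1$. Since $c>0$, Lemma \ref{lemback} gives a datum that produces $(K,\nu)$. By \eqref{marked}, it has $2\sigma=c$. Now use \eqref{typeI}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The pair $(\{x_1,\dots,x_N\},\sum p_i\delta_{x_i})$ is $\infty$-admissible, so Theorem \ref{thm2}(ii) applies. The pair
\[
K=\{0\}\cup\{2^{-j}:j\geq1\},\qquad\nu=\sum_{j\geq1}2^{-j}\delta_{2^{-j}}
\]
is also $\infty$-admissible. So is a Cantor set of measure zero with $2^j$ gaps of length $2^{-j^2}$ in generation $j\geq0$, equipped with its Cantor measure.

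It remains to see that $m_0$ can be taken nonnegative when $\nu\geq0$. Take $\rho$ and $X$ from Lemma \ref{lemrho}, and let $0\leq n\in C_c^\infty(\R)$ equal $1$ near $F$. Add to $n$ a large multiple of a nonnegative bump supported to the left of $F$. On $F$, this leaves $a$ unchanged and makes $b$ as large as we wish. Hence $nv<0$ on $F$, and Lemma \ref{lemback} applies.
\end{proof}

\section{Solutions with prescribed blow-up rates}\label{sec5}
We now modify a final state near the labels $\xi_i$ to obtain a given rate. For a solution of \eqref{ODE}, put $W(\xi,\tau):=-2\int_{-\tau}^0v(\xi,t)dt$. Then
\begin{equation}\label{W}
\rho(\xi,-\tau)=\rho(\xi,0)+n(\xi)W(\xi,\tau),\qquad W_\tau=-2v,\quad W_{\tau\tau}=S,\quad W_{\tau\xi}=2n-\rho(a+b),
\end{equation}
where the last three right sides are evaluated at time $-\tau$. Near $\xi_i$ we have $n=1$, and we want $\min_\xi[\rho(\xi,0)+W(\xi,\tau)]=r_i(\tau)$. This suggests taking $\rho(\xi,0)=\max_\tau[r_i(\tau)-W(\xi,\tau)]$. Since $W$ depends on $\rho(\cdot,0)$, this is a fixed point problem.

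Let $r_1,\dots,r_N$ be rate functions on $[0,\tau_0]$ with a common right derivative $c\geq0$ at $0$, and let $\xi_1,\dots,\xi_N$ be distinct points of $F$. We treat two cases together.
\begin{itemize}
\item[(a)] $k\leq1$, $N=1$, $\xi_1=\min F$, and $r_1$ is Lipschitz and semiconcave. We extend $r_1$ by $c\tau$ for $\tau<0$.
\item[(b)] $k\geq2$, each $\xi_i$ is isolated in $F$, and each $r_i$ is of class $C^k$. We extend $r_i$ to a $C^k$ function on $[-\tau_0,\tau_0]$.
\end{itemize}
In both cases the $r_i$ are differentiable at $0$. Fix $\Lambda>0$, depending only on these functions, such that each $r_i(\tau)-\Lambda\tau^2/2$ is concave on $[-\tau_0,\tau_0]$.

\begin{proposition}\label{propfix}
Let $(n_*,\rho_*,X_*)$ be a final state for $(K,\nu)$ with $|n_*|=1$ near $F$. Assume \eqref{marked} and one of (a), (b). Then some $m_0\in C_c^k(\R)$ produces $(K,\nu,\min_ir_i)$. If $n_*\geq0$, then $m_0\geq0$.
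\end{proposition}

\begin{proof}
\emph{Step 1.} We construct perturbations that preserve $n$, $X$ and $v$ on $F$.

Take $d>0$ so small that the intervals $[\xi_i-3d,\xi_i+3d]$ are disjoint and $n_*=1$ on them. Let $\mathcal H$ consist of the left halves $[\xi_i-3d,\xi_i]$ and, in case (b), also of the right halves $[\xi_i,\xi_i+3d]$. After decreasing $d$, the only zero of $\rho_*$ in each $H\in\mathcal H$ is its endpoint $\xi_i$. For each $H$, fix a smooth $\psi_H\geq0$ with integral $1$, supported in $H\cap\{2d<|\xi-\xi_i|<3d\}$.

Let $h$ be a continuous function supported in the union of the $H\in\mathcal H$, within distance $d$ of $\{\xi_1,\dots,\xi_N\}$. Define
\begin{gather*}
\rho^h:=\rho_*+h-\sum_{H}\Big(\int_Hh\Big)\psi_H,\qquad X^h(\xi):=X_*(\xi)+\int_{-\infty}^\xi(\rho^h-\rho_*),\\
n^h:=n_*+\sum_H\big(\alpha_He^{X^h}+\beta_He^{-X^h}\big)\psi_H,
\end{gather*}
where the constants $\alpha_H,\beta_H$ are determined by
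\begin{equation}\label{moments}
\int_He^{\pm X^h}n^hd\xi=\int_He^{\pm X_*}n_*d\xi.
\end{equation}
The matrix of this linear system is the Gram matrix of $e^{X^h}$ and $e^{-X^h}$ in $L^2(\psi_Hd\xi)$. It is invertible at $h=0$, because $X_*$ is strictly increasing on $H$. So for small $\|h\|_{L^\infty}$, the map $h\mapsto(n^h,\rho^h)$ is well defined and Lipschitz, and it sends $0$ to $(n_*,\rho_*)$.

At any label that is not interior to some $H$, we have $n^h=n_*$ and $X^h=X_*$. By \eqref{ab} and \eqref{moments}, $a$ and $b$ are unchanged there too. This applies to every label in $F$.

Let $W^h$ be the function in \eqref{W} for the solution through $(n^h,\rho^h)$. By \eqref{marked},
\begin{equation}\label{Wc}
W^h_\tau(\xi_i,0)=c.
\end{equation}
By Lemma \ref{lemODE}, \eqref{W} and \eqref{marked}, there are $C$ and $0<\e_0\leq\min\{d,\tau_0\}$ with the following properties. Whenever $\|h\|_{L^\infty}$, $\|\tilde h\|_{L^\infty}$ and $|\tau|$ are at most $\e_0$, we have
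\begin{gather}
|W^h|\leq C|\tau|,\qquad|W^h-W^{\tilde h}|\leq C|\tau|\,\|h-\tilde h\|_{L^\infty},\label{Wlip}\\
W^h_{\tau\tau}\geq\Lambda+1\quad\text{and}\quad W^h_{\tau\xi}\geq1\qquad\text{for }|\xi-\xi_i|\leq\e_0,\label{Wconvex}
\end{gather}
and both $n^h$ and $\rho^h$ are positive on the supports of the $\psi_H$.

\emph{Step 2.} We solve the fixed point problem.

Choose $0<\e\leq\e_0$ so that $\rho_*\leq\e_0$ on each $B_i:=[\xi_i-\e,\xi_i+\e]$. Let $0\leq\chi\leq1$ be a smooth function supported in the interior of $\bigcup B_i$ and equal to $1$ where $|\xi-\xi_i|\leq\e/2$. In case (a), we then redefine $\chi$ to be $0$ for $\xi>\xi_1$. Consider the complete metric space
\[
\mathcal B:=\Big\{g\in C\Big(\bigcup B_i\Big):0\leq g\leq\e_0,\ g(\xi_i)=0\text{ for all }i\Big\}.
\]
For $g\in\mathcal B$, put $h(g):=\chi(g-\rho_*)$. This function is continuous in both cases, since $g-\rho_*$ vanishes at each $\xi_i$. It has the support required in Step 1, and $|h(g)|\leq\e_0$.

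Let $0<\delta\leq\e_0/2$. Let $\theta\geq0$ be a smooth convex function on $(-2\delta,2\delta)$ which vanishes on $[-\delta,\delta]$ and tends to $+\infty$ at both ends. For $\xi\in B_i$, define
\[
f_\xi(\tau):=r_i(\tau)-\theta(\tau)-W^{h(g)}(\xi,\tau),\qquad(\Phi g)(\xi):=\max_{|\tau|<2\delta}f_\xi(\tau).
\]
By \eqref{Wconvex}, $f_\xi(\tau)+\tau^2/2$ is concave. So the maximum is attained at a unique point $\tau(\xi)$. These points stay in a compact subset of $(-2\delta,2\delta)$, and uniqueness implies that $\tau(\xi)$ and $\Phi g$ are continuous.

We have $f_\xi(0)=0$ and $f_\xi'(0)=c-W_\tau^{h(g)}(\xi,0)$. By \eqref{Wc} and \eqref{Wconvex}, this derivative vanishes only for $\xi=\xi_i$. Hence
\begin{equation}\label{zeros}
(\Phi g)(\xi_i)=0,\qquad\Phi g>0\ \text{ on }B_i\setminus\{\xi_i\}.
\end{equation}
From \eqref{Wlip} we obtain
\[
\Phi g\leq2\delta\big(C+\max_i\operatorname{Lip}r_i\big),\qquad\|\Phi g-\Phi\tilde g\|_{L^\infty}\leq2C\delta\|g-\tilde g\|_{L^\infty}.
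\]
For small $\delta$, $\Phi$ is therefore a contraction of $\mathcal B$. From now on, $g$ is its fixed point, $h=h(g)$ and $W=W^h$.

\emph{Step 3.} We show that $(n^h,\rho^h,X^h)$ is a final state for $(K,\nu)$.

On $B_i$ we have $\rho^h=\chi g+(1-\chi)\rho_*$. By \eqref{zeros} and Step 1, $\rho^h$ is nonnegative and its zero set is exactly $F$. Since $n$ and $X$ are unchanged on $F$, it remains to prove that $h\in C^k$.

By Lemma \ref{lemODE}(ii), $W_\xi$ is continuous. For $\xi,\eta\in B_i$, the definition of $\Phi$ gives
\[
W(\xi,\tau(\xi))-W(\eta,\tau(\xi))\leq g(\eta)-g(\xi)\leq W(\xi,\tau(\eta))-W(\eta,\tau(\eta)).
\]
Thus $g$ is of class $C^1$ in the interior of $B_i$, with
\begin{equation}\label{envelope}
g'(\xi)=-W_\xi(\xi,\tau(\xi)).
\end{equation}
For $k=0$ there is nothing to prove. For $k=1$, both $g$ and $\rho_*$ have a minimum at $\xi_1$, so $g-\rho_*$ vanishes there together with its derivative. Hence $h\in C^1$.

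In case (b), suppose that $g\in C^j$ in the interior of $\bigcup B_i$, with $1\leq j<k$. Then $n^h,\rho^h\in C^j$, and Lemma \ref{lemODE}(ii) shows that $W_\xi$ and $W_\tau$ are of class $C^j$ in $(\xi,\tau)$. The point $\tau(\xi)$ solves
\[
r_i'(\tau)-\theta'(\tau)-W_\tau(\xi,\tau)=0.
\]
The left side is of class $C^j$, and its $\tau$-derivative is at most $-1$. So $\tau(\cdot)\in C^j$, and \eqref{envelope} gives $g\in C^{j+1}$. By induction, $h\in C^k$.

\emph{Step 4.} We compute the rate.

Let $(n,\rho)$ be the solution through this final state, and let $r:=\min_ir_i$. We claim that, for all small $\tau>0$,
\begin{equation}\label{lower}
\rho(\xi,-\tau)>0\quad\text{and}\quad\rho(\xi,-\tau)\geq|n(\xi)|\,r(\tau)\qquad\text{for all }\xi\in\R.
\end{equation}
If $\xi\in[\xi_i-\e/2,\xi_i]$ and $\tau<\delta$, then $n(\xi)=1$, and $g=\Phi g$ gives
\[
\rho(\xi,-\tau)=g(\xi)+W(\xi,\tau)\geq r_i(\tau).
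\]
If $\xi\in[\xi_i,\xi_i+\e/2]$, then $n(\xi)=1$, and \eqref{Wconvex} together with $g(\xi_i)=0$ gives
\[
\rho(\xi,-\tau)\geq W(\xi,\tau)\geq W(\xi_i,\tau)\geq r_i(\tau).
\]
On the compact set $F\setminus\bigcup_i(\xi_i-\e/2,\xi_i+\e/2)$ we have $-2nv>c$ at $t=0$. Hence, for some $c'>c$, we have $|n|=1$ and $\rho(\xi,-\tau)\geq c'\tau\geq r(\tau)$ near this set when $\tau$ is small. The labels considered so far cover a neighborhood of $F$. Outside it, $\rho(\cdot,-\tau)$ has a positive lower bound independent of small $\tau$. This proves \eqref{lower}.

It remains to show that the value $r_i(\tau)$ is attained. Let $0<\tau<\delta$, and let $\kappa(\tau)$ be the right derivative of $r_i$ at $\tau$. Since $f_{\xi_i}$ is concave and $f_{\xi_i}'(0)=0$, we have
\[
\kappa(\tau)\leq W_\tau(\xi_i,\tau).
\]
By semiconcavity, $\kappa(\tau)\to c$ as $\tau\to0$. By \eqref{Wc} and \eqref{Wconvex}, $W_\tau(\xi_i-\e/2,0)\leq c-\e/2$. So $W_\tau(\xi_i-\e/2,\tau)<\kappa(\tau)$ for small $\tau$, and there is $\xi\in[\xi_i-\e/2,\xi_i]$ with $W_\tau(\xi,\tau)=\kappa(\tau)$. The concave function $f_\xi$ has right derivative zero at $\tau$, so it is maximal there. This means that
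\[
\rho(\xi,-\tau)=g(\xi)+W(\xi,\tau)=r_i(\tau).
\]
Together with \eqref{lower}, this gives $\|m(\cdot,-\tau)\|_{L^\infty}=1/r(\tau)$ for all small $\tau>0$. Lemma \ref{lemback} now provides $m_0$. If $n_*\geq0$, then $n^h\geq0$ by Step 1, and so $m_0\geq0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm2}(i) and (iii)]
For (i), we may again assume that $x_1:=\min K\notin\supp\nu^-$. Take $r_1=r$, and let $c$ be its right derivative at $0$, which exists and is finite because $r$ is Lipschitz and semiconcave. Apply Lemma \ref{lemn}, and then Proposition \ref{propfix} in case (a).

For (iii), choose $N$ isolated points $x_i$ of $K$ that are not atoms of $\nu$. They lie outside $\supp\nu^-$, so Lemma \ref{lemn} applies with $c=0$. The interval $X^{-1}(x_i)$ has length $|\nu|(\{x_i\})=0$, so $\xi_i$ is isolated in $F$. Apply Proposition \ref{propfix} in case (b).
\end{proof}

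\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that $r(\tau)\asymp\tau^\gamma$. By Theorem \ref{thm1}, either $\gamma=1$ or $\gamma\geq2$. This proves necessity for $k\leq2$. Let $2<k<\infty$ and $\gamma\geq2$. Each $r_i$ in Theorem \ref{thm2}(iii) is either comparable to $\tau^j$ for some integer $j\leq k$, or is $o(\tau^k)$. Hence $\gamma$ is an integer or $\gamma>k$. For $k=\infty$, apply this with a finite order of smoothness larger than $\gamma$.

Conversely, the proof of Corollary \ref{cor1} gives nonnegative data in $C_c^\infty$ with $\gamma=1$. For the other exponents we may assume $k\geq2$. Then $r_1(\tau)=\tau^\gamma$ is a $C^k$ rate function with $r_1'(0)=0$. Given $\varphi$, a sum of smooth bumps with sufficiently small coefficients gives a $C^\infty$ rate function $r_1$, flat at $0$, with $r_1\leq1/\varphi$.

It therefore suffices to find, for every $\Lambda$, a smooth final state with $n_*\geq0$, $F=\{0\}$ and $n_*=1$ near $0$, which satisfies \eqref{marked} with $c=0$. Take an even $0\leq n_*\in C_c^\infty(-L,L)$, equal to $1$ near $0$, with integral $2M$, where $\frac23M^3>\Lambda+1$. Take an even $\rho_*\in1+C_c^\infty$ which vanishes at $0$ and is positive elsewhere. By symmetry, $v(0)=0$. As $\sup_{[-L,L]}\rho_*\to0$, we have $a(0),b(0)\to M$ and $P_\pm(0)\to0$, so $S(0)\to\frac23M^3$. Thus \eqref{marked} holds when this supremum is small, and Proposition \ref{propfix} applies in case (b).
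\end{proof}

\section{Optimal blow-up criteria}\label{sec6}
\begin{proof}[Proof of Theorem \ref{thm3}]
We use the notation of Section \ref{sec3}. Let $\xi_0\in F$. The function $\rho(\cdot,T)$ is nonnegative and of class $C^2$, and $\rho_t$ is bounded. So for $\xi$ near $\xi_0$,
\begin{equation}\label{parabola}
\rho(\xi,T-\tau)\leq C\big((\xi-\xi_0)^2+\tau\big).
\end{equation}
For finite $p$ we have $\|m\|_{L^p}^p=\int|n|^p\rho^{1-p}d\xi$, and $n(\xi_0)\neq0$. Hence, for small $\tau$,
\begin{equation}\label{Lp}
\|m(\cdot,T-\tau)\|_{L^p}\geq c\,\tau^{-1+\frac3{2p}}\quad\big(\tfrac32<p\leq\infty\big),\qquad
\|m(\cdot,T-\tau)\|_{L^{3/2}}^{3/2}\geq c\log\frac1\tau.
\end{equation}
This proves the first assertion.

For the second, take a smooth final state with $\rho=\xi^2$ near $0$ and $\rho>0$ elsewhere. As in the proof of Corollary \ref{cor1}, choose $n$ with $n(0)=1$ and $v(0)<0$. The solution given by Lemma \ref{lemback} has $\rho_t<0$ near $(0,T)$, so the two sides of \eqref{parabola} are comparable. Consequently the two sides of each inequality in \eqref{Lp} are comparable, and $\|m(\cdot,t)\|_{L^p}$ stays bounded for $p<\frac32$. This solution belongs to $L^q(0,T;L^p)$ whenever $\frac1q+\frac3{2p}>1$.
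\end{proof}

\end{document}
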